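# A contraction proof of the reconstruction theorem for t-norms known along a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauza-Llompart, Fernandez-Peralta and Munar described all continuous t-norms with prescribed values along an increasing curve, assuming that the curve is a "suitable path". Their proof builds the additive generator one interval at a time. We obtain the whole generator at once, as the logarithm of the fixed point of a contraction with constant $2/3$. The proof is much shorter. It also replaces the suitable path hypothesis by a weaker one, which we show to be optimal.

## 1. Setting and results

### T-norms and sections

A *t-norm* is a commutative, associative, nondecreasing operation $T$ on $[0,1]$ with neutral element $1$. It is *Archimedean* if the $T$-powers $x^{(n)}$ tend to $0$ for every $x\in(0,1)$.

A *generator* is a continuous, strictly decreasing function $t:[0,1]\to[0,\infty]$ with $t(1)=0$. It *generates* $T:[0,1]^2\to[0,1]$ if

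$$t(T(x,y))=\min\{t(x)+t(y),\,t(0)\}\qquad\text{for all }x,y\in[0,1]. \tag{1}$$

We use two outside results. One is Banach's fixed point theorem. The other is the classical representation theorem, on which [3] also rests.

> **Representation theorem** (Ling [6]; see [4, Theorem 5.1]). A function $T:[0,1]^2\to[0,1]$ is a continuous Archimedean t-norm if and only if some generator generates it.

Throughout, $p:[0,1]\to[0,1]$ is continuous and nondecreasing, with $0<p(y)<1$ for $0<y<1$. Put $b=p(1)$. We fix a *$p$-curve* in the sense of [3], that is, a continuous function $f:[0,1]\to[0,b]$ such that:

- $f(1)=b$;
- for some $c\in[0,1)$, $f$ vanishes on $[0,c]$ and is strictly increasing on $[c,1]$;
- $f(y)<\min\{y,p(y)\}$ for $0<y<1$.

A *completion* of $f$ is a continuous t-norm $T$ with $T(y,p(y))=f(y)$ for all $y\in[0,1]$.

Let $g:[0,b]\to[c,1]$ be the inverse of $f|_{[c,1]}$, and let $h=p\circ g$. Both maps are continuous, $g$ is strictly increasing, and $h$ is nondecreasing. The conditions on $f$, applied at $y=g(x)$, give

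$$g(x)>x\ \text{ and }\ h(x)>x\quad(0<x<b),\qquad g(b)=1,\qquad h(b)=b. \tag{2}$$

Fix $a\in(0,b]\cap(0,1)$. A *seed* is a continuous, strictly decreasing function $\tau:[a,1]\to[0,1]$ with $\tau(a)=1$, $\tau(1)=0$ and

$$\tau(x)=\tau(g(x))+\tau(h(x))\qquad(a\le x\le b). \tag{3}$$

By (2), all arguments in (3) lie in $[a,1]$. With $y=g(x)$, equation (3) is the consistency condition of [3], namely $\tau(f(y))=\tau(y)+\tau(p(y))$ for $y\in[g(a),1]$. So the seeds are exactly the functions $t_a$ of [3, Theorem 5.4].

### Previous results

For the diagonal $p(y)=y$ and for constant $p$, the completions are classical. They come from Schröder's and Abel's equations, respectively [1, Theorems 3.8.2 and 3.8.4]. The best general result known to me is the main theorem of [3], which contains both cases.

To state it, let $a_n=f^n(a)$ be the iterates of $a$. Put $I_0=[a,1]$ and $I_n=[a_n,a_{n-1})$ for $n\ge1$. The path $p$ is *suitable* if

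$$h\ge a_{n-1}\ \text{ on } I_n\qquad\text{for every } n\ge 1.$$

(The definition in [3] also asks for $h\ge a$ on $[a,b]$, which is automatic by (2).) For a suitable path and a seed $\tau$, the *candidate generator* $t^*$ is defined recursively by

$$t^*=\tau\ \text{ on } I_0,\qquad t^*(x)=t^*(g(x))+t^*(h(x))\ \text{ on } I_n\quad(n=1,2,\dots), \tag{4}$$

with $t^*(0)=\infty$ if all $a_n$ are positive. In [3], the restriction $t^*|_{I_n}$ is written $t_a^n$.

> **Theorem A** (Bauza-Llompart, Fernandez-Peralta and Munar [3, Theorem 5.4]). Let $p$ be suitable. Then the candidate $t^*$ of every seed is a generator, and $T$ is a completion of $f$ if and only if $T$ is the Archimedean t-norm generated by the candidate of some seed.

I know of no earlier proof of Theorem A other than the one in [3].

### What is new

We give a short proof of Theorem A that uses no result of [3]. In place of suitability, the argument needs only the condition

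$$p(d)\ge a\quad\text{for some } d\in[a,1). \tag{H}$$

By continuity, (H) holds whenever $a<p(1)$. It can therefore be met for **every** $p$ and $f$ by the choice of $a$. If $p(1)=1$, it holds for every $a$.

**Theorem 1.**

**(a)** *Assume* (H). *Every seed $\tau$ extends to exactly one generator $t=t_\tau$ satisfying*

$$t(x)=t(g(x))+t(h(x))\qquad(0\le x\le b). \tag{E}$$

**(b)** *Assume* (H). *The completions of $f$ are exactly the t-norms generated by the functions $t_\tau$. In particular, they are all Archimedean.*

**(c)** *If $p$ is suitable, then* (H) *holds and $t_\tau=t^*$ for every seed $\tau$.*

Together, (a)–(c) give Theorem A in full, including the boundary case $a=p(1)<1$. Section 3 shows that (H) is also necessary for (a).

The tools are standard. Multiplicative generators and the idempotent argument in Section 2.2 belong to the basic theory of t-norms [4]. Fixed point methods and extension theorems have a long history for iterative functional equations [2, 5, 7]. The new observation is that the multiplicative form of (E), with a well-chosen base, is a contraction on the whole closed interval.

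## 2. Proof of Theorem 1

### 2.1. Part (a): the contraction

Take $d$ as in (H), and put $m=\max\{d,p(d)\}\in[a,1)$. Since $\tau(m)>0$, we can choose $q\in(0,1)$ with

$$q^{\tau(m)}=\tfrac13 .$$

Let $X$ be the set of continuous nondecreasing functions $u:[0,1]\to[0,1]$ that equal $q^\tau$ on $[a,1]$. This set is nonempty and is complete in the supremum metric. Every $u\in X$ satisfies $u\le\frac13$ on $[0,m]$. Define

$$\Phi u(x)=\begin{cases}u(g(x))\,u(h(x)),&0\le x\le a,\\ q^{\tau(x)},&a\le x\le 1.\end{cases}$$

Both expressions are continuous and nondecreasing, and they agree at $a$ by (3). Hence $\Phi$ maps $X$ into $X$.

Let $u,v\in X$ and $x\in[0,a]$. If $g(x)\ge d$, then $g(x)$ and $h(x)$ both lie in $[a,1]$, so $\Phi u(x)=\Phi v(x)$. If $g(x)<d$, then both lie in $[0,m]$, so

$$
\begin{aligned}
|\Phi u(x)-\Phi v(x)|&\le u(h(x))\,|u(g(x))-v(g(x))|+v(g(x))\,|u(h(x))-v(h(x))|\\
&\le\tfrac23\,\|u-v\|_\infty .
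\end{aligned}
$$

Thus $\Phi$ is a contraction, and it has a unique fixed point $u\in X$.

We claim that $u$ is strictly increasing. Let $s\in[0,a]$ be the least number such that $u$ is strictly increasing on $[s,1]$. The infimum is attained because $u$ is nondecreasing. Note that $u>0$ on $(s,1]$ and on $[a,1]$.

Suppose that $s>0$. By (2), we have $g(s)>s$, and either $h(s)>s$ or $h(s)=b\ge a$. Hence $u(h(s))>0$. By continuity, $g>s$ and $u\circ h>0$ on some interval $[s-\varepsilon,s]$. On this interval, $u=(u\circ g)(u\circ h)$ is a product of two positive nondecreasing functions, the first of which is strictly increasing. So $u$ is strictly increasing on $[s-\varepsilon,1]$, contrary to the choice of $s$. This proves the claim.

Therefore $t=\log_q u$, with $\log_q0=\infty$, is a generator extending $\tau$. It satisfies (E) on $[0,a]$ because $\Phi u=u$, and on $[a,b]$ by (3). Conversely, if a generator $t$ extends $\tau$ and satisfies (E), then $q^t$ is a fixed point of $\Phi$ in $X$, so $q^t=u$. ∎

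### 2.2. Part (b): passing to t-norms

The first two steps do not use (H).

*Step 1. Every completion $T$ is Archimedean.* The powers of any $x\in(0,1)$ decrease to a limit $e<1$. Since $x^{(2n)}=T(x^{(n)},x^{(n)})$, continuity gives $T(e,e)=e$. It follows that $T(e,y)=\min\{e,y\}$ for all $y$:

- If $y\ge e$, then $e=T(e,e)\le T(e,y)\le T(e,1)=e$.
- If $y\le e$, the intermediate value theorem gives $y=T(e,z)$ for some $z$. Then $T(e,y)=T(T(e,e),z)=y$.

In particular $f(e)=\min\{e,p(e)\}$, which forces $e=0$.

*Step 2. If $t$ generates $T$, then $T$ is a completion if and only if $t$ satisfies* (E). Put $S(y)=t(y)+t(p(y))$. This is a continuous nonincreasing function with values in $[0,\infty]$. Equation (E) says that $t\circ f=S$ on $[c,1]$. By (1), $T$ is a completion if and only if

$$t\circ f=\min\{S,\,t(0)\}\quad\text{on }[0,1]. \tag{5}$$

Assume (5). On $(c,1]$ we have $t\circ f<t(0)$, so $t\circ f=S$ there, and also at $c$ by continuity.

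Conversely, assume (E). Then (5) holds on $[c,1]$, since $t\circ f\le t(0)$. It also holds for $y\le c$, since there $S(y)\ge S(c)=t(0)=t(f(y))$.

*Conclusion.* By the representation theorem and Step 2, each $t_\tau$ generates a completion. Conversely, let $T$ be a completion. By Step 1 and the representation theorem, it has a generator $t$, which we rescale so that $t(a)=1$. By Step 2, $t$ satisfies (E). Hence $\tau=t|_{[a,1]}$ is a seed, and $t=t_\tau$ by (a). ∎

### 2.3. Part (c): agreement with the recursive formula

Let $p$ be suitable, and put $d=g(f(a))=\max\{a,c\}\in[a,1)$. Since $f(a)\in I_1$, suitability gives $p(d)=h(f(a))\ge a$. So (H) holds.

For $x\in I_n$ with $n\ge1$, we have $g(x)\ge g(f(a_{n-1}))\ge a_{n-1}$ and $h(x)\ge a_{n-1}$. The recursion (4) therefore refers only to earlier intervals. By (E), $t_\tau$ obeys the same recursion, so $t_\tau=t^*$ on every $I_n$.

The numbers $a_n$ decrease to a fixed point of $f$ in $[0,a]$, which must be $0$. So the intervals $I_n$ cover $(0,1]$, and they cover $0$ unless all $a_n$ are positive. In that remaining case $c=0$, since otherwise $a_n\le c$ for some $n$, giving $a_{n+1}=0$. Equation (E) at $x=0$ then reads

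$$t_\tau(0)=t_\tau(0)+t_\tau(p(0)).$$

The last term is positive because $p(0)<1$. Hence $t_\tau(0)=\infty=t^*(0)$. ∎

This completes the proofs of Theorem 1 and Theorem A.

## 3. The hypothesis (H) is optimal

This section is not needed for Theorem A.

Condition (H) is strictly weaker than suitability. For example, take $p(y)=y/2$ and $f(y)=y^2/2$, a section of the product t-norm. This path is not suitable for any $a$, since $h(f(a))=a/2<a$. Theorem 1(a) and (b) nevertheless apply for every $a<1/2$.

**Proposition 2.** *If* (H) *fails, some seed does not extend to a generator of any completion.*

*Proof.* If (H) fails, then $p<a$ on $[0,1)$, so $a=b<1$. Condition (3) reduces to $\tau(b)=\tau(1)+\tau(b)$, which is automatic. Moreover, $x<h(x)<b$ for $0<x<b$.

Choose $x_0\in(f(a),a)$ and put $x_{k+1}=h(x_k)$. This sequence increases strictly to a fixed point of $h$, which must be $b$. Hence the points $y_k=g(x_k)$ lie in $(a,1)$ and increase strictly to $1$. Linear interpolation gives a seed $\tau$ with $\tau(y_k)=1/(k+2)$ for all $k\ge0$.

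Suppose that a generator $t$ of a completion extends $\tau$. By Step 2 of Section 2.2, it satisfies (E), so

$$t(x_k)=\frac1{k+2}+t(x_{k+1})\qquad(k\ge0).$$

Thus $t(x_0)\ge\sum_{k\ge0}1/(k+2)=\infty$. This is impossible, because $x_0>0$ and $t$ is strictly decreasing. ∎

## 4. Comparison with the original proof

| Task | Proof in [3] | Proof here |
|---|---|---|
| Construction of the generator | A partition, inverse iterates and an indexed family of pieces (Proposition 3.6, Lemma 5.3(i)) | One contraction estimate |
| Continuity on $(0,1]$ | Simultaneous induction on two statements, with one-sided limits at the junctions and wherever $h$ crosses a junction (Lemma 5.3(iii)) | Automatic, since $u\in X$ |
| Continuity at $0$ | Separate strict and nilpotent cases, an inductively proved sum formula and a divergence estimate (Lemma 5.3(ii), (v)) | Automatic, since $u\in X$ |
| Strict monotonicity | Induction over the pieces (Lemma 5.3(iv)) | A local argument at one point |
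| Every completion has the stated generator | A further induction (Theorem 5.4) | Uniqueness of the fixed point |
| The generated t-norm has section $f$ | Five cases and subcases (Theorem 5.4) | Equivalence of (E) and (5) |

The intervals $I_n$ play no part in the proofs of (a) and (b). They enter only in Section 2.3, to match the result with the notation of [3].
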